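\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\mathbb{Z}_{\mathrm{h}}}
\newcommand{\Ih}{I_{\mathrm{h}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title{Wall-crossing for refined open noncommutative Donaldson-Thomas invariants via the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nagao's two theorems on refined open noncommutative Donaldson-Thomas invariants: the wall-crossing formula and the convergence to the refined topological vertex. Neither dimer shuffling nor the commutation relations of vertex operators are used. All wall-crossing factors come from one observation: the generating function, multiplied by a reversed copy with empty boundary conditions, is a coefficient of a commutative product.
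\end{abstract}

\section*{Introduction}
Noncommutative Donaldson-Thomas theory (\cite{Sz}) counts modules over a noncommutative crepant resolution of a Calabi-Yau $3$-fold. For the $3$-folds $\{\mathrm{xy}=\mathrm{z}^{L_+}\mathrm{w}^{L_-}\}$, K.~Nagao defined a refined and open version by means of a dimer model (\cite{N1}). Its generating function $\cZ_\theta$ depends on boundary conditions $(\lambda,\nu)$ and on an affine permutation $\theta$, which labels a chamber of stability conditions. There are two main results in \cite{N1}:
\begin{itemize}
\item the generating functions of adjacent chambers differ by an explicit product (\cite[Theorems 4.5 and 4.11]{N1}), and
\item as $\theta$ goes to infinity, the dimer configurations of a given weight correspond bijectively to the data counted by the refined topological vertex (\cite[Theorem 5.8]{N1}).
\end{itemize}
We prove both, for all boundary conditions and with the refined weights (Theorems \ref{thm_wc} and \ref{thm_limit}). Some normalizing monomials in \cite{N1} need correction, and the statements we prove are the corrected ones. The differences are listed in Remarks \ref{rem_F} and \ref{rem_rtv}.\footnote{Numbers and corrections refer to the arXiv text of \cite{N1}.}

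The idea is as follows. A dimer configuration is a chain of Young diagrams, and the chamber only prescribes the order $\prec$ in which the steps are taken. Let $G_\prec(\nu_-,\nu_+)$ count the chains from $\nu_-$ to $\nu_+$. Now allow rows of negative length, that is, replace Young diagrams by weakly decreasing sequences of $N$ integers. Each step then becomes multiplication by a power series, so the order does not matter. For large $N$ the positive and the negative rows do not interact, and the negative rows perform the same steps backwards. Hence
\[
G_\prec(\nu_-,\nu_+)\cdot G_\succ(\emptyset,\emptyset)\quad\text{does not depend on the order }\prec .
\]
For two steps, the second factor is $1$, $1+x$ or $(1-x)^{-1}$ by inspection. These are the wall-crossing factors.

The earlier work closest to ours is the following:
\begin{itemize}
\item The proof in \cite{N1} extends B.~Young's dimer shuffling (\cite{Y}). It constructs a ground state, uses different shuffles at hexagons and at quadrilaterals, and tracks frozen regions through the shuffles to obtain the limit.
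\item The shortest earlier proof we know uses vertex operators (\cite{N2,Su}, following \cite{ORV,YB}). There a change of chamber is a reordering of operators, a point of view which we adopt. The wall-crossing factors enter through the commutation relations, which amount to the skew Cauchy identity and its dual. These in turn are proved by the theory of symmetric functions, by the boson-fermion correspondence, by a separate bijection for each type (\cite{BBBCCV}), or by the Yang-Baxter equation (see \cite{Pe}).
\item The passage from dimers and $3$-dimensional Young diagrams to chains (Lemmas \ref{lem_dimer} and \ref{lem_slice}) and the statement of Theorem \ref{thm_order} are known from these papers and from the theory of Schur processes (\cite{OR,BBCCR}).
\item Commuting transfer matrices for $N$ particles are standard (see \cite{Bo}), and large $N$ matrix integrals for these generating functions appear in \cite{OSY}. The decoupling of positive and negative rows is borrowed from two-dimensional Yang-Mills theory (\cite{GT}).
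\end{itemize}
Our contribution is to let the negative rows compute the wall-crossing factor (Proposition \ref{prop_ends}); we have not seen this argument elsewhere. It replaces all the commutation relations and does not distinguish hexagons from quadrilaterals. Its only input is the Pieri rule, which we prove by row operations. No ground state is needed, and the bijection in the limit theorem is the identity map on chains.

In \S\ref{sec_pre} and \S\ref{sec_dimer} we set up the model. The wall-crossing formula is proved in \S\ref{sec_wc} and the limit theorem in \S\ref{sec_rtv}. No result of the papers above is assumed.

\subsection*{Notation}
\subsubsection*{Indices}
We fix $L\geq1$ and write $\Zh:=\Z+1/2$, $I:=\Z/L\Z$ and $\Ih:=\{1/2,\ldots,L-1/2\}$. The signs $\pm$ are identified with $\pm1$.

\subsubsection*{Young diagrams}
A Young diagram $\eta$ has row lengths $\eta_1\geq\eta_2\geq\cdots$, size $|\eta|$ and transpose ${}^{\mathrm t}\eta$. Its boxes are the pairs $(\alpha,\beta)\in(\Z_{\geq0})^2$ with $\beta<\eta_{\alpha+1}$. The slopes of its boundary give a map $\Zh\to\{\pm\}$, again written $\eta$. It equals $-$ at the points $\eta_r-r+1/2$ and $+$ at the points $r-{}^{\mathrm t}\eta_r-1/2$ ($r\geq1$).

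\subsubsection*{Formal variables}
The variables are $q_+,q_-,q_1,\ldots,q_{L-1}$. We put
\[
P:=q_1\cdots q_{L-1},\qquad Q_\pm:=q_\pm^2P,\qquad Q:=q_+q_-P.
\]
We also use auxiliary variables $t_h$ ($h\in\Zh$).

\section{Preliminaries}\label{sec_pre}
\subsection{Labels and chambers}
\subsubsection{}
Elements of $\Zh$ are called \emph{labels}. Throughout the paper we are given
\begin{itemize}
\item an $L$-periodic map $\sigma\colon\Zh\to\{\pm\}$,
\item a map $\lambda\colon\Zh\to\{\pm\}$ such that $\eps(h):=\sigma(h)\lambda(h)$ equals $\sgn(h)$ for $|h|\gg0$,
\item two Young diagrams $\nu=(\nu_+,\nu_-)$.
\end{itemize}
For $j\in\Ih$ there is a unique integer $c_j$ such that, with
\[
\langle j,k\rangle:=j+(k-1/2+c_j)L\qquad(k\in\Zh),
\]
the map $\eps_j(k):=\eps(\langle j,k\rangle)$ is a Young diagram. These are the core and, up to transposition, the quotient of $\lambda$.

\subsubsection{}
A \emph{chamber} is a bijection $\theta\colon\Zh\to\Zh$ with $\theta(h+L)=\theta(h)+L$ and $\sum_{j\in\Ih}(\theta(j)-j)=0$. It orders the labels by
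\[
h\prec_\theta h'\iff\theta^{-1}(h)<\theta^{-1}(h').
\]
For $L\geq2$ and $i\in I$, the adjacent chamber $\mu_i(\theta)$ is obtained by exchanging the values $\theta(n-1/2)$ and $\theta(n+1/2)$ for all $n\equiv i$. We write $\prec_\infty$ for the lexicographic order of the labels $\langle j,k\rangle$, in which $j$ is compared first.

\subsection{Chains}
Let $a$ and $b$ be two Young diagrams, or two \emph{signatures}, that is, weakly decreasing elements of $\Z^N$. We write
\begin{align*}
a\nearrow_+b&\iff b_1\geq a_1\geq b_2\geq a_2\geq\cdots,\\
a\nearrow_-b&\iff b_r-a_r\in\{0,1\}\text{ for all }r.
\end{align*}
On Young diagrams, transposition exchanges these two relations.

\begin{defn}
There is an \emph{$h$-step} from $a$ to $b$ if either $\eps(h)=-$ and $a\nearrow_{\sigma(h)}b$, or $\eps(h)=+$ and $b\nearrow_{\sigma(h)}a$. Its weight is $t_h^{\sum_r|a_r-b_r|}$. It is \emph{trivial} if $a=b$.

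Let $\prec$ be a total order on a set $J$ of labels. A \emph{$\prec$-chain} is a finite succession of nontrivial steps whose labels lie in $J$ and increase strictly. Its weight is the product of the weights of its steps. We write $G_\prec(\eta,\eta')$ for the sum of the weights of all $\prec$-chains of Young diagrams from $\eta$ to $\eta'$.
\end{defn}
This is a formal power series in the $t_h$. When convenient, we insert a trivial step at each unused label.

\subsection{Weights}
\subsubsection{}
Fix arbitrary signs $\tau(j)$ for $j\in\Ih$, and put
\[
u_j(k):=q_1\cdots q_{j-1/2}\cdot q_s\,Q_s^{\,k-1/2},\qquad\text{where }s=\tau(j)\sgn(k).
\]
We define monomials $w(\langle j,k\rangle)=w_j(k)$ by
\[
w_j(k)=u_j(k)\quad(|k|\gg0),\qquad
\frac{w_j(k+1)}{w_j(k)}=q_{\tau(j)\eps_j(k)}\,q_{\tau(j)\eps_j(k+1)}\,P.
\]
These conditions are compatible, since $u_j$ satisfies the same recursion with $\sgn$ in place of $\eps_j$, and $\sum_k(\eps_j(k)-\sgn(k))=0$. For $\tau=\sigma$ we get the weights of \cite[\S2.2.1]{N1}. We pass from the $t_h$ to the $q$'s by the substitution
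\begin{equation}\label{eq_sub}
t_h\longmapsto w(h)^{\eps(h)}.
\end{equation}

\subsubsection{}\label{subsub_height}
A \emph{height} is a map $d\colon\Zh\to\mathbb{R}$ with $d(h+L)=d(h)+L$. Given a height, we grade the variables by
\[
\deg q_i:=d(\langle i+\tfrac12,\tfrac12\rangle)-d(\langle i-\tfrac12,\tfrac12\rangle)\qquad(1\leq i<L),
\]
and choose $\deg q_+=\deg q_-$ so that $\deg Q=L$. Then $\deg w(h)-d(h)$ is constant. Grading the $t_h$ through \eqref{eq_sub}, we have
\begin{equation}\label{eq_deg}
\lim_{|h|\to\infty}\deg t_h=+\infty,\qquad
\deg(t_ht_{h'})=d(h')-d(h)\ \text{ if }\eps(h)=-,\ \eps(h')=+.
\end{equation}

\section{Dimer model}\label{sec_dimer}
\subsection{Dimer configurations}
\subsubsection{}
The graph of a chamber $\theta$ has a \emph{site} $(n,k)$ for each $n\in\Z$ and $k\in\Zh$. The strip between the lines $n=h-1/2$ and $n=h+1/2$ carries the label $g=\theta(h)$. In this strip, the site $(h-1/2,k)$ is joined
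\begin{itemize}
\item to $(h+1/2,k)$ by an edge of weight $1$, and
\item to $(h+1/2,k+\lambda(g))$ by an \emph{oblique} edge of weight $w(g)^{\eps(g)}$.
\end{itemize}
If $\sigma$ takes the same value on the labels of the two strips next to a line, each site of that line is split into a left and a right vertex, joined by an edge of weight $1$. The faces along such a line are hexagons. Along the other lines they are quadrilaterals.

\subsubsection{}
A perfect matching $D$ gives each site a sign $\eta^{(n)}(k)$. Choose a strip next to the site, with label $g$. The sign is $\sigma(g)$ if an edge of $D$ in this strip meets the site, and $-\sigma(g)$ otherwise. The two strips give the same sign, because an unsplit site is met from exactly one side, and a split site from both sides or from neither.

\begin{defn}
A \emph{dimer configuration} of type $(\sigma,\lambda,\nu,\theta)$ is a perfect matching with finitely many oblique edges such that $\eta^{(n)}=\nu_\pm$ for $\pm n\gg0$. Its weight is the product of the weights of its edges, and $\cZ_\theta=\cZ_\theta(\nu)$ is the sum of these weights.
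\end{defn}
We check in \S\ref{subsec_sub} that each monomial occurs finitely often. To recover the picture in \cite[\S2.1]{N1}, draw the site $(n,k)$ at $(n,F(n)+2k)$, where $F$ is the function $F_{\sigma,\lambda,\theta}$ defined there. The vertical boundary conditions of \cite{N1}, read relative to the graph of $F$, then hold automatically.

\subsection{From dimers to chains}
\begin{lem}\label{lem_dimer}
The map $D\mapsto(\eta^{(n)})_{n\in\Z}$ is a bijection from dimer configurations of type $(\sigma,\lambda,\nu,\theta)$ to $\prec_\theta$-chains from $\nu_-$ to $\nu_+$. It preserves weights under \eqref{eq_sub}.
\end{lem}
\begin{proof}
A perfect matching with prescribed signs amounts to a choice, in each strip, of a bijection between the sites of sign $\sigma(g)$ on its two sides, moving each site by $0$ or $\lambda(g)$. Here $g$ is the label of the strip. Such a bijection preserves the order of the sites.

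Suppose that the left side is a Young diagram $\eta$. If $\sigma(g)=-$, the points $\eta_r-r+1/2$ move by $0$ or $-\eps(g)$, so each row length changes by $0$ or $-\eps(g)$. If $\sigma(g)=+$, the points $r-{}^{\mathrm t}\eta_r-1/2$ move by $0$ or $\eps(g)$, so each column length changes by $0$ or $-\eps(g)$. Thus the choices with finitely many oblique edges are exactly the $g$-steps from $\eta$, and each oblique edge accounts for one box.
\end{proof}

\section{Signatures and the wall-crossing formula}\label{sec_wc}
\subsection{Pieri rule}
For a signature $a\in\Z^N$ and a label $h$, we put
\[
A_a:=\det\bigl(z_p^{\,a_r-r}\bigr)_{1\leq r,p\leq N},\qquad
f_h(z):=\bigl(1-\sigma(h)\,t_h\,z^{-\eps(h)}\bigr)^{-\sigma(h)},
\]
where $f_h$ is expanded in powers of $t_h$. The next lemma is classical.

\begin{lem}\label{lem_pieri}
We have $A_a\prod_{p=1}^Nf_h(z_p)=\sum_b t_h^{\sum_r|a_r-b_r|}A_b$, the sum being over the $h$-steps from $a$ to a signature $b$.
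\end{lem}
\begin{proof}
Write $t=t_h$ and suppose first that $\eps(h)=-$. Multiply the $p$-th column of the determinant by $f_h(z_p)$.

If $\sigma(h)=-$, row $r$ becomes $z^{a_r-r}+tz^{a_r+1-r}$. Expand by multilinearity. A term in which $b$ is not weakly decreasing has two equal rows and vanishes.

If $\sigma(h)=+$, row $r$ becomes $\sum_{b_r\geq a_r}t^{b_r-a_r}z^{b_r-r}$. For $r=N,\ldots,2$ in turn, subtract $t^{a_{r-1}-a_r+1}$ times row $r-1$ from row $r$. This cuts the sum down to $a_r\leq b_r\leq a_{r-1}$. Now expand by multilinearity.

For $\eps(h)=+$, apply the above to $a^*:=(-a_N,\ldots,-a_1)$ and invert the $z_p$. Indeed, $b\nearrow_\pm a$ is equivalent to $a^*\nearrow_\pm b^*$, and $A_{a^*}(z^{-1})/A_a(z)$ does not depend on $a$.
\end{proof}

\subsection{The two ends of a signature}
\subsubsection{}
\begin{prop}\label{prop_ends}
Let $J$ be a finite set of labels, and let $\succ$ denote the opposite of a total order $\prec$ on $J$. For any Young diagrams $\eta$ and $\eta'$, the product
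\[
G_\prec(\eta,\eta')\cdot G_\succ(\emptyset,\emptyset)
\]
does not depend on $\prec$.
\end{prop}
\begin{proof}
It suffices to consider the terms of ordinary degree at most $e$ in the $t_h$, for each $e$. Take $m>|\eta|+|\eta'|+e$ and $N=2m$. For Young diagrams $\xi$ and $\zeta$ with fewer than $m$ rows, put
\[
[\xi,\zeta]:=(\xi_1,\ldots,\xi_m,-\zeta_m,\ldots,-\zeta_1).
\]
Let $W$ be the sum of the weights of the $\prec$-chains of \emph{signatures} from $a=[\eta,\emptyset]$ to $b=[\eta',\emptyset]$. By Lemma \ref{lem_pieri}, $W$ is the coefficient of $z_1^{b_1-1}\cdots z_N^{b_N-N}$ in
\[
A_a\prod_{h\in J}\prod_{p=1}^Nf_h(z_p).
\]
So $W$ does not depend on $\prec$.

In such a chain of degree at most $e$, each signature has fewer than $m$ nonzero entries, and hence has the form $[\xi,\zeta]$. The two middle entries of $[\xi,\zeta]$ are zero, so
\[
[\xi,\zeta]\nearrow_\pm[\xi',\zeta']\iff\xi\nearrow_\pm\xi'\ \text{ and }\ \zeta'\nearrow_\pm\zeta.
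\]
An $h$-step from $[\xi,\zeta]$ to $[\xi',\zeta']$ is therefore an $h$-step from $\xi$ to $\xi'$ together with an $h$-step from $\zeta'$ to $\zeta$, and the weights multiply. The chain splits into a $\prec$-chain from $\eta$ to $\eta'$ and a $\succ$-chain from $\emptyset$ to $\emptyset$. Conversely, two such chains of total degree at most $e$ only involve diagrams with fewer than $m$ boxes, so they can be joined. Thus $W$ agrees with $G_\prec(\eta,\eta')\,G_\succ(\emptyset,\emptyset)$ up to degree $e$.
\end{proof}

\subsubsection{}
Let $G_{h,h'}$ be the series for two labels $h\prec h'$, and put $\kappa(h,h'):=G_{h,h'}(\emptyset,\emptyset)$. In a chain $\emptyset\to\xi\to\emptyset$, the diagram $\xi$ is empty unless $\eps(h)=-$ and $\eps(h')=+$. In that case each of the two steps requires $\xi$ to be a single row (if $\sigma=+$) or a single column (if $\sigma=-$). Hence, with $s=\sigma(h)\sigma(h')$,
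\begin{equation}\label{eq_kappa}
\kappa(h,h')=
\begin{cases}
(1-s\,t_ht_{h'})^{-s},&\eps(h)=-,\ \eps(h')=+,\\
1,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{thm}\label{thm_order}
There is a series $R_\nu$ such that, for every total order $\prec$ on $\Zh$,
\[
G_\prec(\nu_-,\nu_+)=R_\nu\cdot\prod_{h\prec h'}\kappa(h,h').
\]
Each monomial of $R_\nu$ is a product of at most $|\nu_-|+|\nu_+|$ variables. The coefficients are nonnegative, and $R_{(\emptyset,\emptyset)}=1$.
\end{thm}
\begin{proof}
We show that $G_\prec(\nu_-,\nu_+)/\prod_{h\prec h'}\kappa(h,h')$ does not depend on $\prec$. Setting all but finitely many $t_h$ to zero, we may assume that the set of labels is finite. It is then enough to exchange two neighboring labels $h$ and $h'$, keeping fixed the rest of the chain, and so the diagrams $\eta$ and $\eta'$ before and after these two steps. Proposition \ref{prop_ends} for $J=\{h,h'\}$ gives the required identity
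\[
G_{h,h'}(\eta,\eta')/\kappa(h,h')=G_{h',h}(\eta,\eta')/\kappa(h',h).
\]
To describe $R_\nu$, take an order in which all labels with $\eps=+$ come first. The product is then $1$, and a chain removes at most $|\nu_-|$ boxes and afterwards adds at most $|\nu_+|$.
\end{proof}

\subsection{Substitution}\label{subsec_sub}
Fix a height $d$ and use the grading of \S\ref{subsub_height}. A series in the $t_h$ is \emph{$d$-finite} if for each $C$ it has only finitely many monomials of degree at most $C$. Such series form a ring, on which \eqref{eq_sub} is a well-defined homomorphism. An order $\prec$ on $\Zh$ is \emph{$d$-admissible} if
\begin{equation}\label{eq_adm}
h\prec h',\quad\eps(h)=-,\quad\eps(h')=+\quad\Longrightarrow\quad d(h')-d(h)\geq1.
\end{equation}

\begin{lem}\label{lem_finite}
There is one $d$-finite series which bounds $G_\prec(\nu_-,\nu_+)$ coefficientwise for all $d$-admissible orders $\prec$.
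\end{lem}
\begin{proof}
Take $R_\nu\prod(1-t_ht_{h'})^{-1}$, the product being over all pairs with $\eps(h)=-$, $\eps(h')=+$ and $d(h')-d(h)\geq1$. It is a bound by Theorem \ref{thm_order}, and both $R_\nu$ and the product are $d$-finite by \eqref{eq_deg}.
\end{proof}
The order $\prec_\theta$ is admissible for $d=\theta^{-1}$. By Lemma \ref{lem_dimer}, $\cZ_\theta$ is therefore well defined, and it is the image of $G_{\prec_\theta}(\nu_-,\nu_+)$ under \eqref{eq_sub}.

\subsection{Wall-crossing formula}
Fix $\theta$ and $i\in I$. For $n\equiv i$ put
\[
x_n:=\frac{w(\theta(n+1/2))}{w(\theta(n-1/2))},\qquad s:=\sigma(\theta(n-1/2))\,\sigma(\theta(n+1/2)).
\]
Thus $s=+$ at a hexagon and $s=-$ at a quadrilateral. We define finite sets
\[
B^\pm:=\{n\equiv i\mid-\eps(\theta(n-1/2))=\eps(\theta(n+1/2))=\pm\}.
\]
Series of different chambers lie in different completions. In the formulas below, a factor indexed by $B^+$ is expanded in powers of $x$, and a factor indexed by $B^-$ with exponent $-1$ is to be moved to the left-hand side.

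\begin{thm}\label{thm_wc}
\[
\cZ_{\mu_i(\theta)}=\cZ_\theta\cdot\prod_{n\in B^+}(1-s\,x_n)^{s}\prod_{n\in B^-}(1-s\,x_n^{-1})^{-s}.
\]
\end{thm}
\begin{proof}
The two orders differ only on the pairs $\{\theta(n-1/2),\theta(n+1/2)\}$ with $n\equiv i$. By \eqref{eq_kappa}, the product in Theorem \ref{thm_order} loses a factor $(1-s\,t_ht_{h'})^{-s}$ for each $n\in B^+$ and gains one for each $n\in B^-$. The substitution sends $t_ht_{h'}$ to $x_n$ in the first case and to $x_n^{-1}$ in the second. It may be applied factor by factor: with the convention above, the factors on the left are finite for the height $\mu_i(\theta)^{-1}$, and those on the right for $\theta^{-1}$.
\end{proof}

\begin{rem}\label{rem_F}
In \cite{N1}, $\cZ_\theta$ is multiplied by a monomial $F^\theta_{\sigma,\lambda}$, and the formula has $x_n$ in place of $x_n^{-1}$. To obtain that form, put
\begin{align*}
B^\pm(\prec)&:=\{(h,h')\mid h<h',\ h'\prec h,\ -\eps(h)=\eps(h')=\pm\},\\
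F_\prec&:=\prod_{B^-(\prec)}(-s\,x)^{-s},\qquad\text{where }s=\sigma(h)\sigma(h'),\ x=w(h')/w(h).
\end{align*}
The set $B^-(\prec)$ is finite, and $(-sx)^{-s}(1-sx^{-1})^{-s}=(1-sx)^{-s}$. So the series $F_{\prec_\theta}\cZ_\theta$ satisfy the formulas of \cite[Theorems 4.5 and 4.11]{N1} as printed, each wall being crossed from the side where $\theta(n-1/2)<\theta(n+1/2)$.

The prefactor printed in \cite{N1} has to be replaced by $F_{\prec_\theta}$. For example, it equals $1$ when $\sigma\equiv+$, although $B^-=\{0\}$ for $L=2$, $\lambda=(1)$, $\theta=\mathrm{id}$ and $i=0$.
\end{rem}

\section{Refined topological vertex via chains}\label{sec_rtv}
\subsection{Refined topological vertex}
\subsubsection{}
We recall the version of the refined topological vertex (\cite{IKV}) used in \cite[\S5]{N1}. Put $\nu^{(0)}:=\nu_-$ and $\nu^{(L)}:=\nu_+$, and take Young diagrams $\vec\nu=(\nu^{(1)},\ldots,\nu^{(L-1)})$. For $j\in\Ih$, let $T_j$ be the identity if $\sigma(j)=+$ and transposition if $\sigma(j)=-$. The $j$-th vertex has three legs in $(\Z_{\geq0})^3$:
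\begin{gather*}
\Lambda^x:=\{(x,y,z)\mid(z,y)\in\eps_j\},\qquad
\Lambda^y:=\{(x,y,z)\mid(z,x)\in T_j\nu^{(j+1/2)}\},\\
\Lambda^z:=\{(x,y,z)\mid(y,x)\in T_j\nu^{(j-1/2)}\}.
\end{gather*}
A \emph{vertex datum} $(\vec\Lambda,\vec\nu)$ consists of $\vec\nu$ and, for each $j$, a downward closed set $\Lambda^{(j)}\subset(\Z_{\geq0})^3$ which is the union of these legs and finitely many further boxes.

For $n\in\Z$ put $w_j[n]:=w_j(n+1/2)/w_j(n-1/2)$, and define $u_j[n]$ likewise. We set
\[
w(\Lambda^{(j)}):=\frac{\prod_{\Lambda^{(j)}\setminus\Lambda^x}w_j[y-z]}{\prod_{\Lambda^y}u_j[y-z]\cdot\prod_{\Lambda^z}u_j[y-z]},
\]
where the products are restricted to the boxes with $|y-z|\leq N$. The result does not depend on $N\gg0$. The weight of the datum is the product over $j\in\Ih$ of
\begin{equation}\label{eq_vertex}
w(\Lambda^{(j)})\cdot\prod_{(y,x)\in T_j\nu^{(j-1/2)}}u_j(y+1/2)\cdot\prod_{(z,x)\in T_j\nu^{(j+1/2)}}u_j(-z-1/2)^{-1},
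\end{equation}
and $\cZ^{\mathrm{RTV}}=\cZ^{\mathrm{RTV}}(\nu)$ is the sum of the weights of all vertex data.

\begin{rem}\label{rem_rtv}
For $\sigma(j)=-$ we have exchanged the $y$- and $z$-axes of \cite{N1}. The $x$-leg is oriented so that its boundary is the one which enters the box weights. For $\tau\equiv+$, the factors \eqref{eq_vertex} are those at the end of the proof of \cite[Theorem 5.8]{N1}. A box $(\alpha,\beta)$ of an inner diagram $\nu^{(i)}$ then receives the weight
\[
q_iQ^{2\alpha+1},\qquad q_iQ^{2\beta+1},\qquad q_iQ\,Q_-^\alpha Q_+^\beta,\qquad q_iQ\,Q_+^\alpha Q_-^\beta
\]
when $(\sigma(i-1/2),\sigma(i+1/2))$ is $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ respectively.

The definition in \cite[\S5.3]{N1} omits $T_j$ in the factors for $\nu_\pm$, which changes the series by an overall monomial. Three further corrections matter only when $q_+\neq q_-$.
\begin{itemize}
\item The last two weights above are interchanged in \cite[(5.3)]{N1}.
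\item In \cite{N1} the dimer and box weights use $\tau=\sigma$, while the gluing uses $\tau\equiv+$. The same $\tau$ must be used throughout. Our proofs cover every choice.
\item In \cite{N1} the denominator of $w(\Lambda^{(j)})$ has $w_j$ in place of $u_j$. With that choice weights are not preserved. For $L=1$, $\sigma=\tau=+$, $\lambda=\nu_+=(1)$ and $\nu_-=\emptyset$, the smallest datum would have weight $q_+^{-1}$, while its dimer configuration has weight $q_-q_+^{-2}$.
\end{itemize}
\end{rem}

\subsubsection{}
\begin{lem}\label{lem_slice}
Vertex data correspond bijectively to $\prec_\infty$-chains from $\nu_-$ to $\nu_+$. The bijection preserves weights under \eqref{eq_sub}.
\end{lem}
\begin{proof}
A $\prec_\infty$-chain is a succession of $L$ chains, indexed by $j\in\Ih$. The $j$-th one uses the labels $\langle j,k\rangle$ and runs between two diagrams $\nu^{(j-1/2)}$ and $\nu^{(j+1/2)}$. So we may fix $j$ and these two diagrams.

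For $(z,y)\notin\eps_j$, let $\pi(y,z)$ be the number of boxes of $\Lambda^{(j)}$ over $(y,z)$. Its values along the diagonal $y-z=n$ form a Young diagram $\pi^{(n)}$. The function $\pi$ is weakly decreasing in $y$ and $z$ exactly when neighboring diagonals interlace, the larger being the one which starts nearer to the origin. Of the diagonals $k\pm1/2$, this is $k-\eps_j(k)/2$. Equivalently, the diagrams $\eta^{(n)}:=T_j\pi^{(n)}$ make a $\langle j,k\rangle$-step from $\eta^{(k-1/2)}$ to $\eta^{(k+1/2)}$ for each $k$. The condition on the legs says that $\eta^{(n)}=\nu^{(j\pm1/2)}$ for $\pm n\gg0$. This gives the bijection.

For $N\gg0$, the weight of the $j$-th chain is
\[
\prod_kw_j(k)^{|\eta^{(k-1/2)}|-|\eta^{(k+1/2)}|}
=\frac{u_j(-N-1/2)^{|\nu^{(j-1/2)}|}}{u_j(N+1/2)^{|\nu^{(j+1/2)}|}}\prod_{|n|\leq N}w_j[n]^{|\eta^{(n)}|}.
\]
The last product is the numerator of $w(\Lambda^{(j)})$. Its denominator telescopes: the line of $\Lambda^y$ over $(z,x)$ contributes $u_j(N+1/2)/u_j(-z-1/2)$, and the line of $\Lambda^z$ over $(y,x)$ contributes $u_j(y+1/2)/u_j(-N-1/2)$. Hence the weight of the chain is \eqref{eq_vertex}.
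\end{proof}

\subsection{The limit}
The \emph{gaps} of a chamber $\theta$ are the numbers $\theta^{-1}(i+1/2)-\theta^{-1}(i-1/2)$ for $1\leq i<L$.\footnote{The limit in \cite[Theorem 5.8]{N1} is taken along a sequence of chambers. That all its gaps tend to $+\infty$ is implicit there, as the regions $C_j$ in the proof must be disjoint.}

\begin{thm}\label{thm_limit}
For each monomial $\mathbf q$ there is an integer $M$ with the following property. If all gaps of $\theta$ are at least $M$, then the dimer configurations of type $(\sigma,\lambda,\nu,\theta)$ and weight $\mathbf q$ correspond bijectively to the vertex data of weight $\mathbf q$. Both sets are finite.
\end{thm}
\begin{proof}
Consider the height $d(j+cL):=M_0\,j+cL$, where $j\in\Ih$ and $c\in\Z$. We claim that for large $M_0$ the order $\prec_\infty$, and all orders $\prec_\theta$ with gaps at least $M_0$, are $d$-admissible.

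Let $h=j+cL$ precede $h'=j'+c'L$, with $\eps(h)=-$ and $\eps(h')=+$. Then $c$ is bounded above and $c'$ is bounded below, in terms of $\eps$ alone. So \eqref{eq_adm} holds for $j<j'$ once $M_0$ is large. Suppose that $j\geq j'$. For $\prec_\infty$ this forces $j=j'$ and $c<c'$, and \eqref{eq_adm} holds. For $\prec_\theta$ we have
\[
d(h')-d(h)=(c'-c)L-M_0(j-j')\geq\theta^{-1}(h')-\theta^{-1}(h)\geq1.
\]
This proves the claim.

By Lemma \ref{lem_finite}, each of these orders has finitely many chains of weight $\mathbf q$, and all their labels lie in one finite set $J$ which does not depend on the order. If the gaps are large enough, $\prec_\theta$ and $\prec_\infty$ agree on $J$. They then have the same chains of weight $\mathbf q$, and Lemmas \ref{lem_dimer} and \ref{lem_slice} finish the proof.
\end{proof}

\subsection{Conclusion}
Write $\cZ_\prec$ for $\cZ_\theta$ if $\prec$ is $\prec_\theta$, and for $\cZ^{\mathrm{RTV}}$ if $\prec$ is $\prec_\infty$. We compare $\prec$ with the usual order by Theorem \ref{thm_order}, and substitute as in the proof of Theorem \ref{thm_wc}, using the height $\mathrm{id}$ on the right. In the notation of Remark \ref{rem_F} this gives the following.

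\begin{thm}\label{thm_all}
\[
F_\prec\cdot\cZ_\prec=\cZ_{\mathrm{id}}\cdot\prod_{B^+(\prec)}(1-s\,x)^{s}\prod_{B^-(\prec)}(1-s\,x)^{-s}.
\]
\end{thm}
For $\prec_\infty$, the inverted pairs $h<h'$ are those in which $h'$ has the smaller residue in $\Ih$. In the language of \cite{N1} they belong to the roots $N\delta-\alpha$ with $N\geq1$ and $\alpha\in\Lambda^{\mathrm{fin},+}$. These should replace the roots $N\delta+\alpha$ in \cite[Theorem 5.11]{N1}.

Finally, we recover the invariance of the normalized generating functions.

\begin{cor}
\textup{(1)} For every chamber $\theta$,
\[
\cZ_\theta(\nu)/\cZ_\theta(\emptyset,\emptyset)=\cZ^{\mathrm{RTV}}(\nu)/\cZ^{\mathrm{RTV}}(\emptyset,\emptyset).
\]
\textup{(2)} At $q_+=q_-$, the factor multiplying $\cZ_{\mathrm{id}}$ in Theorem \ref{thm_all} depends on $(\lambda,\nu)$ only through the integers $c_j$.
\end{cor}
\begin{proof}
(1) By Theorem \ref{thm_order}, both sides are the image of $R_\nu$.

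(2) By periodicity, the inverted pairs come in families $\{(\langle j,k\rangle,\langle j',k+m\rangle)\}_{k\in\Zh}$. At $q_+=q_-$ we have $w_j=u_j$, so $s$ and $x$ are constant on a family. The total exponent of $1-sx$ contributed by the family is
\[
\frac s2\sum_k\bigl(\eps_{j'}(k+m)-\eps_j(k)\bigr)=\frac s2\sum_k\bigl(\sgn(k+m)-\sgn(k)\bigr)=sm.\qedhere
\]
\end{proof}

\begin{thebibliography}{BBBCCV}

\bibitem[BBBCCV]{BBBCCV}
D.~Betea, C.~Boutillier, J.~Bouttier, G.~Chapuy, S.~Corteel and M.~Vuleti\'c, \emph{Perfect sampling algorithms for Schur processes}, arXiv:1407.3764.

\bibitem[BBCCR]{BBCCR}
C.~Boutillier, J.~Bouttier, G.~Chapuy, S.~Corteel and S.~Ramassamy, \emph{Dimers on rail yard graphs}, Ann. Inst. Henri Poincar\'e D \textbf{4} (2017); arXiv:1504.05176.

\bibitem[Bo]{Bo}
A.~Borodin, \emph{Schur dynamics of the Schur processes}, Adv. Math. \textbf{228} (2011); arXiv:1001.3442.

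\bibitem[GT]{GT}
D.~Gross and W.~Taylor, \emph{Two-dimensional QCD is a string theory}, Nuclear Phys. B \textbf{400} (1993).

\bibitem[IKV]{IKV}
A.~Iqbal, C.~Koz\c{c}az and C.~Vafa, \emph{The refined topological vertex}, J. High Energy Phys. (2009), no.~10, 069.

\bibitem[N1]{N1}
K.~Nagao, \emph{Refined open noncommutative Donaldson-Thomas invariants for small crepant resolutions}, Pacific J. Math. \textbf{254} (2011); arXiv:0907.3784.

\bibitem[N2]{N2}
K.~Nagao, \emph{Non-commutative Donaldson-Thomas theory and vertex operators}, Geom. Topol. \textbf{15} (2011); arXiv:0910.5477.

\bibitem[OR]{OR}
A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. \textbf{16} (2003); arXiv:math/0107056.

\bibitem[ORV]{ORV}
A.~Okounkov, N.~Reshetikhin and C.~Vafa, \emph{Quantum Calabi-Yau and classical crystals}, The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006.

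\bibitem[OSY]{OSY}
H.~Ooguri, P.~Su{\l}kowski and M.~Yamazaki, \emph{Wall crossing as seen by matrix models}, arXiv:1005.1293.

\bibitem[Pe]{Pe}
L.~Petrov, \emph{From Yang-Baxter to Robinson-Schensted-Knuth}, arXiv:2609.18502.

\bibitem[Su]{Su}
P.~Su{\l}kowski, \emph{Wall-crossing, free fermions and crystal melting}, Comm. Math. Phys. \textbf{301} (2011); arXiv:0910.5485.

\bibitem[Sz]{Sz}
B.~Szendr\H{o}i, \emph{Non-commutative Donaldson-Thomas invariants and the conifold}, Geom. Topol. \textbf{12} (2008).

\bibitem[Y]{Y}
B.~Young, \emph{Computing a pyramid partition generating function with dimer shuffling}, J. Combin. Theory Ser. A \textbf{116} (2009).

\bibitem[YB]{YB}
B.~Young, with an appendix by J.~Bryan, \emph{Generating functions for colored 3D Young diagrams and the Donaldson-Thomas invariants of orbifolds}, Duke Math. J. \textbf{152} (2010); arXiv:0802.3948.

\end{thebibliography}

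\end{document}
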